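\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Sliceness in definite 4-manifolds]{A short proof of Sato's theorem on sliceness in definite 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\begin{abstract}
Sato found an infinite, linearly independent family of topologically slice knots, none of which bounds a smooth null-homologous disk in a definite 4-manifold. We give a short proof of this theorem that computes no Floer complex and uses no cabling formula for Floer invariants. The main step is to blow down a link of two unknots in the two possible ways.
\end{abstract}

\maketitle

\section{Introduction}

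Let $V$ be a smooth, compact, oriented 4-manifold with $\partial V=S^3$. A knot in $S^3$ is {\it slice in} $V$ if it is the boundary of a smoothly embedded disk that is trivial in $H_2(V,\partial V;\mathbb{Z})$. It is {\it topologically slice} if it is the boundary of a locally flat disk in $B^4$. We say that $V$ is {\it definite} if its intersection form is definite of either sign; nothing is assumed about $\pi_1(V)$ or $H_1(V)$. Write $\mathcal{C}$ for the smooth concordance group. This note gives a new proof of the following result.

\begin{thm}[Sato \cite{sato}]
\label{thm1}
There is an infinite family of topologically slice knots, linearly independent in $\mathcal{C}$, none of which is slice in any definite 4-manifold.
\end{thm}

Sato's proof combines a cabling formula \cite{wu} and a connected sum inequality \cite{bcg} for the $V_k$-invariants, computations of $\tau$ for doubles and cables \cite{hedden1,hedden2}, and a computation of knot Floer complexes of sums of Whitehead doubles \cite{hkl}. For linear independence it uses Kim and Park's computation of the $\Upsilon$-invariant of cables \cite{kim-park}. We replace all of these by a count of crossings in a Legendrian front and the proposition below. Here $J_{p,1}$ is the $(p,1)$-cable of $J$, the manifold $S^3_r(K)$ is the $r$-surgery along $K$, and $d$ is the Heegaard Floer correction term.

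\begin{prop}
\label{prop1}
Suppose that one crossing change unknots $J$. Then for every $p\geq 1$, the manifold $S^3_1(J_{p,1})$ is the $(\pm1)$-surgery along a knot of Seifert genus at most one. In particular, $d(S^3_1(J_{p,1}))\geq -2$.
\end{prop}

Let $D$ be the positive untwisted Whitehead double of the right-handed trefoil. The function $\Upsilon_{D_{p,1}}$ starts with slope $-p$, but by Proposition \ref{prop1} it never falls below $-2$. Both assertions of Theorem \ref{thm1} follow from this, for a subfamily of Sato's knots. Besides Freedman's theorem, we quote only general properties of $d$, $\tau$ and $\Upsilon$, which are stated in Section 2.

Several ideas come from earlier work. Lemma \ref{lem1} and its proof are Sato's. The inequality $\Upsilon_K\geq d(S^3_1(K))$, and its use to find independent families when $\tau$ is large compared with $|d|$, appear in W.~Chen's thesis; see \cite[Section 2.2]{lee}. Chen \cite{chen} and Feller, Park and Ray \cite{fpr} proved the independence of sparse families of cables of $D$ by locating the first singularity of $\Upsilon$, as we do. They rely on Chen's cabling inequality for $\Upsilon$, which is proved by analyzing Heegaard diagrams and is not needed here. Blowing down either component of a link of two unknots is a trick of Lickorish \cite{lickorish}, and Ince \cite{ince} used the fact that a single twist unknots $J_{p,1}$. What we add is the observation that the second surgery knot has genus at most one for every $p$, and that this suffices for Theorem \ref{thm1}.

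A few more lines give a stronger statement.

\begin{thm}
\label{thm2}
There is a subgroup $\mathbb{Z}^\infty\subset\mathcal{C}$, consisting of classes of topologically slice knots, in which no nonzero class contains a knot that is slice in a definite 4-manifold.
\end{thm}

\section{Preliminaries}

This section states the quoted results and derives an obstruction to sliceness and a lower bound for $\tau$. Floer homology is taken over $\mathbb{Z}/2$, genus means Seifert genus, and $K^*$ is the mirror image of $K$.

\subsection{Correction terms}

Put $d_1(K):=d(S^3_1(K))$. Ozsv\'ath and Szab\'o \cite[Corollary 9.8]{os-d} proved that for an integer homology 3-sphere $Y$,
\begin{equation}
\label{eq-os}
d(Y)\geq 0 \quad\text{if $Y$ bounds a negative definite 4-manifold.}
\end{equation}

\begin{lem}
\label{lem1}
If $K$ is slice in a negative definite 4-manifold $V$, then $d_1(K)\geq0$.
\end{lem}

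\begin{proof}
Let $Q$ be the intersection form of $V$. Attaching a $1$-framed 2-handle along $K$ changes the form to $Q\oplus\langle1\rangle$. The slice disk and the core of the handle make up an embedded sphere. It generates the second summand, because the disk is null-homologous. Blowing it down leaves a 4-manifold with form $Q$ and boundary $S^3_1(K)$, so (\ref{eq-os}) applies.
\end{proof}

\subsection{$\Upsilon$-invariant and $\tau$-invariant}

The invariant $K\mapsto\Upsilon_K$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{oss} is a homomorphism from $\mathcal{C}$ to the group of continuous piecewise linear functions on $[0,2]$. It satisfies $\Upsilon_{K^*}=-\Upsilon_K$, and $\Upsilon_K(t)=-\tau(K)t$ for all small $t\geq0$.

We recall how $\Upsilon_K$ and $d_1(K)$ are read from the complex $CFK^\infty(K)$ of \cite{os-knot}. Let $K$ have genus at most $g$. Up to bifiltered homotopy equivalence, the grading zero part of this complex has a finite bifiltered basis, whose elements $x$ have filtration levels $(i_x,j_x)\in\mathbb{Z}^2$ with $|i_x-j_x|\leq g$. The homology in grading zero is $\mathbb{Z}/2$. For a function $f(i,j)$, put
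$$
\mu_K(f):=\min_z\ \max_{x\in z} f(i_x,j_x),
$$
where $z$ runs over the cycles representing the nonzero class in grading zero, and $x$ over the basis elements occurring in $z$. Then
\begin{equation}
\label{eq-mu}
\Upsilon_K(t)=-2\mu_K\big(i+\tfrac t2(j-i)\big),
\qquad
d_1(K)=-2\mu_K(\max\{i,j\}).
\end{equation}
The first formula is Livingston's form of the definition of $\Upsilon$ \cite[Section 5]{livingston}. The second is the surgery formula $d_1=-2V_0$ \cite[Proposition 1.6]{ni-wu}, with the definition of $V_0$ written out. We include the short proof of the following known consequences; part (b) is due to Livingston \cite{livingston}.

\begin{lem}
\label{lem2}
Let $K$ have genus at most $g$, where $g\geq1$. Then
\begin{enumerate}
\item[(a)] $\Upsilon_K(t)\geq d_1(K)\geq-2g$ for $0\leq t\leq2$;
\item[(b)] $\Upsilon_K(t)=-\tau(K)t$ for $0\leq t\leq 1/g$, and $|\tau(K)|\leq g$.
\end{enumerate}
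\end{lem}

\begin{proof}
(a) Every basis element satisfies $i+\frac t2(j-i)\leq\max\{i,j\}\leq i+g$. Apply $-2\mu_K$, and note that $-2\mu_K(i)=\Upsilon_K(0)=0$.

(b) For $0<t<1/g$ we have $|\frac t2(j_x-i_x)|<\frac12$. So two of the functions $i_x+\frac t2(j_x-i_x)$ that agree at such a $t$ have the same $i_x$, and are identical. Their order is therefore constant on this interval, and a single one of them equals $-\Upsilon_K/2$ throughout. Both claims follow.
\end{proof}

\begin{lem}
\label{lem3}
If $\Upsilon_K$ takes both a positive and a negative value, then $K$ is not slice in any definite 4-manifold.
\end{lem}

\begin{proof}
Let $K$ be slice in $V$. If $V$ is negative definite, then $\Upsilon_K\geq d_1(K)\geq0$ by Lemmas \ref{lem1} and \ref{lem2}. If $V$ is positive definite, the same argument applied to $K^*$ and $-V$ gives $\Upsilon_K\leq0$.
\end{proof}

\subsection{A Legendrian estimate for $\tau$}

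For an oriented Legendrian front, $\tb$ is the writhe minus half the number of cusps, and $\rot$ is half the difference between the numbers of downward and upward cusps. A Legendrian knot has linking number $\tb$ with a small vertical translate of itself. Adding a zigzag lowers $\tb$ by one and changes $\rot$ by one, in whichever direction we choose. (See \cite[Section 11.1]{gompf-stipsicz}.) Plamenevskaya \cite{plamenevskaya} proved that every front of a knot $K$ satisfies
\begin{equation}
\label{eq-tb}
\tb+|\rot|\leq2\tau(K)-1.
\end{equation}
The next lemma is known from \cite{hedden1,hedden2}. We prove it directly with the standard Legendrian satellite construction; compare \cite{rudolph,cfhh}.

\begin{lem}
\label{lem4}
For every $p\geq1$, we have $\tau(D_{p,1})\geq p$.
\end{lem}

\begin{proof}
The right-handed trefoil has a front with three positive crossings and four cusps. Add a zigzag, so that $\tb=0$. This front and an oppositely oriented vertical translate bound an untwisted annulus, and their union has $\tb=0$. Cut the annulus across and hook the two ends together. This adds two cusps and two positive crossings, so it gives a front of $D$ with $\tb=1$. Adding a suitable zigzag, we obtain a front of $D$ with $\tb=0$ and $|\rot|\geq1$.

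Take $p$ vertical translates of the last front, all oriented alike. Their pairwise linking numbers vanish, so their union has $\tb=0$ and $|\rot|\geq p$. Along $p$ parallel arcs, insert the braid $\sigma_1\cdots\sigma_{p-1}$. This adds $p-1$ positive crossings and no cusps. The result is a front of $D_{p,1}$ with $\tb+|\rot|\geq2p-1$, and (\ref{eq-tb}) gives the lemma.
\end{proof}

\section{Proof of the main theorems}

We begin with Proposition \ref{prop1}, and then deduce the two theorems.

\begin{proof}[Proof of Proposition \ref{prop1}]
A crossing change is a full twist on two oppositely oriented strands. Hence there are an unknot $O$, a disk $\Delta$ meeting $O$ transversely in two points of opposite signs, and a sign $\varepsilon=\pm1$, such that blowing down the $\varepsilon$-framed circle $c=\partial\Delta$ turns $O$ into $J$. Puncture $\Delta$ at the two points, and join the punctures by a tube along an arc of $O$. This gives a genus one Seifert surface $F$ for $c$, disjoint from a thin tubular neighborhood $N$ of $O$.

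Let $P\subset N$ be the $(p,1)$-cable of $O$. It is the torus knot $T_{p,1}$, so it is unknotted. Let $Y$ be the result of surgery on $P\cup c$, with framing $1$ on $P$ and $\varepsilon$ on $c$. Since $\lk(P,c)=0$, blowing down either component preserves the framing of the other.

First blow down $c$. Every curve in $N$ has linking number zero with $c$, so linking numbers between curves in $N$ do not change. Thus the Seifert longitude of $O$ becomes that of $J$, and $P$ becomes $J_{p,1}$. This shows that $Y=S^3_1(J_{p,1})$.

Now blow down $P$ instead. Since $F$ is disjoint from $P$, the circle $c$ becomes a knot $C$ that bounds a copy of $F$. So $Y=S^3_\varepsilon(C)$, where $C$ has genus at most one.

If $\varepsilon=1$, then $d(Y)\geq-2$ by Lemma \ref{lem2}(a). If $\varepsilon=-1$, then the trace of the surgery on $C$ is negative definite, and $d(Y)\geq0$ by (\ref{eq-os}).
\end{proof}

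\begin{proof}[Proof of Theorem \ref{thm1}]
For $n\geq1$, put
$$
K_n:=D\,\#\,D\,\#\,D\,\#\,(D_{4^n,1})^*.
$$
The knot $D$ has Alexander polynomial $1$, and hence so do $D_{p,1}$ and $K_n$. By Freedman's theorem \cite[Theorem 11.7B]{freedman-quinn}, knots with Alexander polynomial $1$ are topologically slice.

Write $u_p:=\Upsilon_{D_{p,1}}$, so that $u_1=\Upsilon_D$. Joining $p$ parallel copies of a genus one Seifert surface for $D$ by $p-1$ half-twisted bands shows that $D_{p,1}$ has genus at most $p$. So Lemmas \ref{lem2}(b) and \ref{lem4} give
\begin{equation}
\label{eq-slope}
u_p(t)=-pt\qquad(0\leq t\leq1/p).
\end{equation}
Changing one crossing of the clasp unknots $D$. So Proposition \ref{prop1} and Lemma \ref{lem2}(a) give
\begin{equation}
\label{eq-bound}
u_p(t)\geq-2\qquad(0\leq t\leq2).
\end{equation}
On $[0,1]$ we have $\Upsilon_{K_n}(t)=-3t-u_{4^n}(t)$, and therefore
$$
\Upsilon_{K_n}(4^{-n})=1-3\cdot4^{-n}>0,
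\qquad
\Upsilon_{K_n}(1)\leq-3+2<0.
$$
By Lemma \ref{lem3}, the knot $K_n$ is not slice in any definite 4-manifold.

By (\ref{eq-slope}), the functions $\Upsilon_{K_m}$ with $m<n$ are linear on $[0,4^{1-n}]$. If $\Upsilon_{K_n}$ were linear there too, then $u_{4^n}(t)$ would equal $-4^nt$ on the whole interval and reach $-4$, contradicting (\ref{eq-bound}). Thus no $\Upsilon_{K_n}$ lies in the real span of its predecessors. So the functions $\Upsilon_{K_n}$ are linearly independent, and hence so are the classes $[K_n]\in\mathcal{C}$.
\end{proof}

\begin{remark}
The same knots recover Sato's theorem on kinkiness \cite{sato}. Let $k_+(K)$ and $k_-(K)$ be the least numbers of positive and of negative double points, respectively, among self-transverse immersed disks in $B^4$ bounded by $K$. Up to concordance, double points can be traded for crossing changes of the same signs \cite[Proposition 2.1]{owens-strle}. For $0\leq t\leq1$, changing a positive crossing raises $\Upsilon(t)$ by an amount in $[0,t]$ \cite[Proposition 1.10]{oss}. Hence $-k_+(K)t\leq\Upsilon_K(t)\leq k_-(K)t$ on $[0,1]$. Taking $t=1$ and $t=4^{-n}$ shows that the connected sum of $r$ copies of $K_n$ has $k_+\geq r$ and $k_-\geq r$, for every $n$.
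\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $G\cong\mathbb{Z}^\infty$ be the subgroup generated by the classes $[K_n]$. We have shown that $\Upsilon$ is injective on $G$. By (\ref{eq-mu}), every linear piece of $\Upsilon_K$ has integer coefficients. So the breakpoints are rational, and $[K]\mapsto\int_0^2\Upsilon_K(t)\,dt$ is a homomorphism $G\to\mathbb{Q}$. Since $\mathbb{Q}$ has rank one, the kernel is free abelian of infinite rank. If $[K]$ is a nonzero element of the kernel, then $\Upsilon_K$ is a nonzero continuous function with integral zero. It therefore takes both signs, and Lemma \ref{lem3} applies.
\end{proof}

\end{document}
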